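# On the elliptic sinh-Gordon equation with integrable boundary conditions - the Durham locus and free boundary annuli of every odd spectral genus.

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine, for every non-singular spectral curve and every choice of constants, which real finite-type solutions of the elliptic sinh-Gordon equation satisfy a Durham boundary condition along a line. Such solutions exist exactly when the spectral polynomial is real and satisfies a sign condition over two intervals, and they then form an explicit finite union of tori in the Jacobi variety. This yields necessary and sufficient rationality conditions over a strip, with unrelated constants on the two boundary components. We solve these conditions in every odd genus. As an application, we show that the spectral genera of immersed free boundary annuli of non-zero constant mean curvature in the unit ball are precisely the odd positive integers, and that from genus 5 onwards there are continuous families of such annuli with fixed mean curvature.

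**Classification AMS:** 53A10, 37K10, 14H70

## 1 - Introduction.

**1.1 - The Durham locus.** This paper concerns real solutions of the *elliptic sinh-Gordon equation*

$$u_{z\bar z}+\tfrac18\sinh(2u)=0 ,\qquad z=x+iy, \tag{1.1}$$

which satisfy, along one or two horizontal lines, a *Durham boundary condition*

$$u_y=Ae^u+Be^{-u},\qquad A,B\in\mathbb R . \tag{1.2}$$

These conditions go back to Sklyanin [18] and to Corrigan–Dorey–Rietdijk–Sasaki [7]. They are encoded by the matrix

$$K(\lambda):=\begin{pmatrix}4A-4B\lambda&\lambda-1/\lambda\\ \lambda-1/\lambda&4A-4B/\lambda\end{pmatrix}.$$

Kilian–Smith proved in [15] that periodic solutions over a strip with Durham conditions on both sides are of finite type. In [19], Smith studied the *real Durham locus* of a spectral curve, that is, the set of its real solutions which satisfy (1.2) along $\mathbb R\times\{0\}$. For curves of even genus without real branch points, he found that it consists of at most two out of four candidate tori, and he gave a rationality condition for two lines with opposite constants. He left open which candidates occur, if any, and did not treat odd genus or real branch points. We settle these questions, and then solve the resulting existence problem.

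We call a polynomial $\Delta$ of degree $2g$ a *spectral polynomial* when $\Delta(0)=1$ and $\varepsilon\lambda^{-g}\Delta>0$ over $\mathbb S^1$ for some unit complex number $\varepsilon$. Every real finite-type solution has a unique spectral polynomial (see Section 2.1), and $g$ is its *spectral genus*. We say that $\Delta$ is *non-singular* when $g\geqslant1$ and its roots are simple. We say that it is *admissible* for $(A,B)$ when its coefficients are real and

$$\lambda\Delta(\lambda)>0\ \text{ for all real }\lambda\neq0\text{ such that }\operatorname{Det}K(\lambda)>0 . \tag{1.3}$$

To make this explicit, we write $2A=\sinh a$ and $2B=\sinh b$, and we set

$$\lambda_1:=e^{b-a},\qquad\lambda_2:=-e^{a+b},\qquad t:=\lambda+1/\lambda,\qquad t_i:=\lambda_i+1/\lambda_i .$$

Then $\operatorname{Det}K=-(t-t_1)(t-t_2)$, so that (1.3) concerns the two open intervals bounded by $\lambda_i$ and $1/\lambda_i$.

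Let $\Delta$ be real and non-singular, so that $\varepsilon=\pm1$. Its *spectral curve* $\Sigma$ is the compact Riemann surface of $\nu^2=\Delta(\lambda)/\lambda$. We identify the space $\mathcal H$ of polynomials of degree less than $g$ with the space of holomorphic differentials via $h\mapsto h\,d\lambda/\lambda\nu$. Thus $\operatorname{Jac}(\Sigma)=\mathcal H^*/\Lambda$, where $\Lambda=H_1(\Sigma,\mathbb Z)$. Let $\mathcal A$ be the Abel map based at $\infty$. For any Laurent polynomial $h$, we denote by $\bar h$ the result of conjugating its coefficients, and we write

$$h^\flat(\lambda):=\varepsilon\lambda^{g-1}h(1/\lambda).$$

Define $n_1,n_2\in\{0,1\}$ by $(-1)^{n_1}=\varepsilon$ and $(-1)^{n_2}=\varepsilon(-1)^{g-1}$. The real vector spaces

$$\mathfrak t_\pm:=\big\{\ell\in\mathcal H^*\ \big|\ \ell(h^\flat)=\mp\ell(h)\text{ and }\ell(\bar h)=\mp\overline{\ell(h)}\text{ for all }h\big\}$$

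have dimensions $d$ and $g-d$ respectively, where

$$d:=\tfrac12(g-1+n_1+n_2).$$

The image $G$ of $\mathfrak t_+$ in $\operatorname{Jac}(\Sigma)$ is a $d$-dimensional torus.

A *half-set* is a conjugation-invariant set $W$ of roots of $\Delta$ containing exactly one element of each pair $\{\lambda,1/\lambda\}$. We view it also as a divisor of branch points. When $\Delta$ is admissible, we define

$$v_i(h):=\frac12\int_{1/\lambda_i}^{\lambda_i}\frac{h(\lambda)\,d\lambda}{\sqrt{\lambda\Delta(\lambda)}},\qquad \chi_1(W):=(-1)^{\#(W\cap]0,1[)},\qquad \chi_2(W):=(-1)^{\#(W\cap]-1,0[)},$$

where the square root is positive, and

$$Z_W(A,B):=\mathcal A(W)+\chi_1(W)v_1+\chi_2(W)v_2 . \tag{1.4}$$

As usual, solutions are identified with points of $\operatorname{Jac}(\Sigma)$ (see Section 2.2).

**Theorem 1.1, The Durham locus**

*(1) If a real finite-type solution satisfies (1.2) along a horizontal line, then its spectral polynomial, singular or not, is admissible for $(A,B)$. In particular, if $|A|\neq|B|$, then its spectral genus is odd.*

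*(2) If $\Delta$ is non-singular and admissible for $(A,B)$, then its real Durham locus is non-empty, and is given by*

$$\operatorname{Dur}_{\rm re}(\Sigma)=\bigcup_W\big(Z_W(A,B)+G\big),$$

*where $W$ ranges over all half-sets. It has exactly $2^{N-d}$ connected components, where $N$ is the number of roots $\lambda$ of $\Delta$ with $|\lambda|<1$, $\operatorname{Im}\lambda\geqslant0$ and $\operatorname{Det}K(\lambda)\neq0$.*

**Remark 1.1.** For the curves considered in [19], $\Delta$ is positive over $\mathbb R$. Their real Durham locus is therefore empty unless $A=-B$, in which case it is a single torus. Generic constants require odd genus, and hence real branch points.

Translations in $x$ and $y$ act on $\operatorname{Jac}(\Sigma)$ with the constant velocities

$$V_x(h):=-\tfrac i2(h-h^\flat)(0),\qquad V_y(h):=\tfrac12(h+h^\flat)(0),$$

which lie in $\mathfrak t_+$ and $\mathfrak t_-$ respectively. This solves the problem for two lines.

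**Theorem 1.2, Rationality conditions**

*Let $\Delta$ be non-singular, and let $(A_0,B_0)$, $(A_1,B_1)$ and $L$ be real. There is a real solution with spectral polynomial $\Delta$ satisfying (1.2) with constants $(A_0,B_0)$ along $y=0$ and $(A_1,B_1)$ along $y=L$ if and only if $\Delta$ is admissible for both pairs and*

$$LV_y+Z_{W_0}(A_0,B_0)-Z_{W_1}(A_1,B_1)\in G \tag{1.5}$$

*for some half-sets $W_0$ and $W_1$. The solutions are then the points of the corresponding tori $Z_{W_0}(A_0,B_0)+G$. They have period $X$ in $x$ if and only if $XV_x\in\Lambda$.*

**Theorem 1.3, Periodic solutions**

*For all $(A_0,B_0)$ and $(A_1,B_1)$, and for every odd $g\geqslant3$, there is a real solution of (1.1) of spectral genus $g$, periodic in $x$, which satisfies (1.2) with these constants along the two sides of some strip $\mathbb R\times[0,L]$.*

**Remark 1.2.** Section 3.3 contains the proofs of Theorems 1.1 and 1.2, and Section 4.1 that of Theorem 1.3.

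**1.2 - Free boundary and capillary annuli.** Non-rotational free boundary annuli of constant mean curvature (CMC) in the unit ball were constructed by Cerezo–Fernández–Mira in [6], using foliations by spherical lines of curvature. For the minimal case, see [9] and [12]. On the other hand, CMC tori of arbitrarily high spectral genus were found by Ercolani–Knörrer–Trubowitz [8] and Jaggy [11]. Extending these constructions to the free boundary case is the aim announced in [19]. We obtain the following result, where the spectral genus of an annulus is that of its conformal factor.

**Theorem 1.4, Annuli in the ball**

*(1) Every immersed free boundary annulus of non-zero constant mean curvature in the unit ball has odd spectral genus.*

*(2) For every odd $g\geqslant3$ and every $\vartheta\in]0,\pi[$, there exists $H_0$ with the following property. For every $H\geqslant H_0$, infinitely many non-singular spectral curves of genus $g$ each carry a $(g-1)/2$-dimensional torus of compact immersed annuli of constant mean curvature $H$, whose interiors lie in the open unit ball, and which meet the unit sphere at the constant angle $\vartheta$ along both boundary components.*

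*(3) Each congruence class meets such a torus in at most four circles. When $g\geqslant5$, the closed lines of curvature of these annuli are not all spherical.*

**Remark 1.3.** Genus 1 is realized by pieces of Delaunay surfaces, so that the spectral genera in the free boundary case $\vartheta=\pi/2$ are exactly the odd positive integers. By (3), the annuli come in $(g-3)/2$-dimensional families modulo congruence. We make no claim of embeddedness. The proof occupies Sections 4.2 and 4.3.

**1.3 - Structure of paper and earlier ideas.** Section 2 collects standard material. In Section 3, we reduce the boundary condition to a polynomial identity, which we solve by the factorization used in the classical proof of the Markov–Lukács theorem (see [20]). We rely on Kilian's observation [13] that the eigenvectors of $K$ are independent of $\lambda$. That paper also counts the parameters of $K$-symmetric potentials, and finds an extra relation at $\lambda=-1$ in even degree. Lemma 3.3 is our form of the relation found in Theorem 4.5 of [19]. For earlier finite-gap treatments of boundary problems, see Bobenko [2] for Dirichlet and Neumann conditions, and Bikbaev–Its [1] for the sine-Gordon equation.

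In Section 4, we prove that a period map is generically non-degenerate by computing its derivative at a nodal curve, which is the strategy of [4], [8] and [11] (see also [5]). The extrinsic closing condition is then read off from Sklyanin's double-row monodromy [18].

## 2 - Potentials and their spectral curves.

**2.1 - Potentials.** Equation (1.1) is the integrability condition of $d\Phi=\alpha\Phi$, where $\alpha:=\alpha_xdx+\alpha_ydy$ and

$$\alpha_x:=\frac1{4i}\begin{pmatrix}-2u_y&\lambda^{-1}e^u+e^{-u}\\ \lambda e^u+e^{-u}&2u_y\end{pmatrix},\qquad
\alpha_y:=\frac1{4}\begin{pmatrix}-2iu_x&\lambda^{-1}e^u-e^{-u}\\ e^{-u}-\lambda e^u&2iu_x\end{pmatrix}.$$

We normalize $\Phi$ by $\Phi(0,0)=\operatorname{Id}$. A *potential* of degree $g$ is a matrix

$$\xi=\begin{pmatrix}\omega&\sigma\\ \tau&-\omega\end{pmatrix},$$

where $\omega$, $\lambda\sigma$ and $\tau$ are polynomials of degrees at most $g-1$, $g$ and $g$, such that, for some unit complex number $\varepsilon$,

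$$\sigma_{-1}>0,\qquad\sigma_{-1}\tau_0=1,\qquad\bar\xi^{\,t}=\xi^\flat . \tag{2.1}$$

Here subscripts denote coefficients of powers of $\lambda$. We set $\Delta:=-\lambda\operatorname{Det}\xi$. Over $\mathbb S^1$,

$$\xi\xi^*=\varepsilon\lambda^{-g}\Delta\cdot\operatorname{Id}. \tag{2.2}$$

It follows that $\xi\mapsto\Delta$ is proper. In particular, its fibres $\operatorname{Iso}(\Delta)$ are compact.

A solution is of *finite type* when $d\xi=[\alpha,\xi]$ has a non-zero trace-free solution which is a Laurent polynomial in $\lambda$. We use the following standard facts, rewritten in our normalization (see [10], [14] and [17]).

* Every real finite-type solution has a unique such field whose values are potentials without zeroes in $\mathbb C^*$. Its polynomial $\Delta$ is constant, and is the spectral polynomial of $u$.
* Every potential $\xi$ is the initial value of the field $\xi(x,y)=\Phi\xi\Phi^{-1}$ of a unique real solution $u$, defined over all of $\mathbb R^2$, and

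$$\sigma_{-1}=e^u,\qquad\omega_0=-4iu_z . \tag{2.3}$$

**2.2 - Divisors and flows.** In this section, $\Delta$ is real and non-singular, and $\Sigma^*:=\Sigma\setminus\{0,\infty\}$. The eigenline bundle $E[\xi]$ of $\xi\in\operatorname{Iso}(\Delta)$ is spanned by $(1,\phi)^t$, where

$$\phi=\frac{\nu-\omega}{\sigma}=\frac{\tau}{\nu+\omega}.$$

The pole divisor of $\phi$ is $D+(\infty)$, where $D$ is the degree $g$ divisor in $\Sigma^*$ defined by $\sigma=\nu+\omega=0$. By Mumford's description of hyperelliptic Jacobians ([16], Chapter IIIa), $D$ is non-special, and it determines $\omega$, as well as $\sigma$ up to a factor. Since $\sigma_{-1}\sigma_{g-1}=\varepsilon$ and $\sigma_{-1}>0$, it determines $\xi$. Thus $\mathcal A(\xi):=\mathcal A(D)$ defines a continuous injection of $\operatorname{Iso}(\Delta)$ into $\operatorname{Jac}(\Sigma)$.

Let $\Omega_x$ and $\Omega_y$ be the differentials of the second kind with real periods, holomorphic over $\Sigma^*$, such that $x\Omega_x+y\Omega_y$ has principal parts $d(z\nu)$ at $0$ and $d(\bar z\varepsilon\lambda^{1-g}\nu)$ at $\infty$. The following lemma is the usual Baker–Akhiezer theory (c.f. [3]).

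**Lemma 2.1**

*The matrix $\Phi(x,y)$ maps $E[\xi]$ isomorphically onto $E[\xi(x,y)]$ over $\Sigma^*$. Near $0$ and $\infty$, this map is the product of a holomorphic isomorphism with $\exp\big(\frac1{4i}\int x\Omega_x+y\Omega_y\big)$. Furthermore,*

$$\mathcal A(\xi(x,y))=\mathcal A(\xi)+xV_x+yV_y, \tag{2.4}$$

*and, identifying $\mathcal H^*$ with $H_1(\Sigma,\mathbb R)$, the classes of $\Omega_x$ and $\Omega_y$ are, up to sign, Poincaré dual to $8\pi V_x$ and $8\pi V_y$.*

**Proof:** Let $\psi:=\Phi\cdot(1,\phi)^t$. Near $0$, the ratio $\psi_2/\psi_1$ equals $e^{-u}\lambda\nu+O(\lambda)$, so that $d\psi=\alpha\psi$ gives $\partial_z\log\psi_1=\nu/4i+O(1)$ and $\partial_{\bar z}\log\psi_1=O(1)$. Likewise, near $\infty$, $\partial_z\log\psi_2=O(1)$ and $\partial_{\bar z}\log\psi_2=\varepsilon\lambda^{1-g}\nu/4i+O(1)$. This proves the first two assertions. The divisor of $\psi_1$ over $\Sigma^*$ is $D(x,y)-D$, and

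$$\operatorname{Res}_0\Big(z\nu\frac{h\,d\lambda}{\lambda\nu}\Big)+\operatorname{Res}_\infty\Big(\bar z\varepsilon\lambda^{1-g}\nu\frac{h\,d\lambda}{\lambda\nu}\Big)=2zh(0)-2\bar zh^\flat(0)=4i(xV_x+yV_y)(h).$$

The remaining assertions follow by Riemann's bilinear relations. $\square$

Consider now the commuting involutions

$$\iota(\lambda,\nu):=(1/\lambda,\ \varepsilon\lambda^{1-g}\nu),\qquad\varrho(\lambda,\nu):=(1/\bar\lambda,\ -\varepsilon\bar\lambda^{1-g}\bar\nu).$$

They act on $\mathcal H^*$ by $(\iota_*\ell)(h)=-\ell(h^\flat)$ and $(\varrho_*\ell)(h)=\overline{\ell(\bar h^\flat)}$. Thus $\mathfrak t_\pm$ is the subspace over which $\varrho_*=1$ and $\iota_*=\pm1$. In particular, $\Lambda\cap\mathfrak t_\pm$ is a cocompact lattice in $\mathfrak t_\pm$, and $G$ is the identity component of the subgroup of $\operatorname{Jac}(\Sigma)$ fixed by both involutions.

**Lemma 2.2**

*(1) The function $(1-\varrho_*)\mathcal A$ is constant over $\operatorname{Iso}(\Delta)$.*

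*(2) Near each point $\mathcal A(\xi)$, the function $\log\sigma_{-1}$ extends holomorphically to $\operatorname{Jac}(\Sigma)$, and its derivative at this point is $\ell\mapsto-\ell(\omega)/2$.*

**Proof:** By (2.1), the eigenlines at two points exchanged by $\varrho$ are orthogonal, that is, $\phi\circ\varrho=-1/\bar\phi$. The zero divisor of $\phi$ is therefore $\varrho(D+(\infty))$, and (1) follows.

Since $D$ is non-special, the Abel map of the symmetric product $\Sigma^{(g)}$ is a local biholomorphism at $D$. The product of the $\lambda$-coordinates of the points of $D$ is $\pm\sigma_{-1}^2$, and its logarithmic derivative is the trace of $d\lambda/\lambda$. Since $(\nu+\omega)d\lambda/\lambda\nu$ vanishes over $D$, counting multiplicity, this agrees at $D$ with the trace of $-\omega\,d\lambda/\lambda\nu$. This proves (2). $\square$

## 3 - Boundary conditions.

**3.1 - Admissibility.** We say that a potential satisfies the *Sklyanin condition* whenever

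$$K\xi=\bar\xi^{\,t}K . \tag{3.1}$$

The coefficient of $\lambda^{-1}$ in the upper right entry of (3.1) reads $4A\sigma_{-1}+\omega_0=-\bar\omega_0-4B\tau_0$. By (2.3), the Sklyanin condition at a point thus implies (1.2) at that point. In the other direction, we adapt an argument of [15] to the potential without zeroes.

**Lemma 3.1**

*Let $u$ be a real finite-type solution satisfying (1.2) along $y=0$, and let $\xi$ be its field without zeroes. Then $\xi$ satisfies (3.1) along this line, and $\Delta$ is admissible.*

**Proof:** A direct calculation gives

$$K\alpha_x(\lambda)-\alpha_x(1/\lambda)K=-i(\lambda-1/\lambda)\big(u_y-Ae^u-Be^{-u}\big)\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Hence, along $y=0$, both $\xi$ and $\tilde\xi:=K^{-1}\bar\xi^{\,t}K=K^{-1}\xi^\flat K$ solve $\partial_x\xi=[\alpha_x,\xi]$. The rational function $c:=\operatorname{Tr}(\xi\tilde\xi)/\operatorname{Tr}(\xi^2)$ is thus independent of $x$, and $\tilde\xi-c\xi$ is a solution orthogonal to $\xi$.

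We claim that it vanishes. Set $\lambda=\zeta^2$ and conjugate by $\operatorname{Diag}(\zeta,1)$. Then $4i\alpha_x$ and $\xi$ both take the form $\zeta^{-1}Y+O(1)$, where $Y$ is off-diagonal with entries $e^{\pm u}$. The lowest coefficient of any non-zero trace-free solution commutes with $Y$, and is therefore a multiple of $Y$. Such a solution cannot be orthogonal to $\xi$, which proves the claim.

Thus $\tilde\xi=c\xi$, and $c^2=\bar\Delta/\Delta$. At non-real points, $K$ is invertible and $\xi$ does not vanish, so that $c$ has no zero or pole. The same holds at real points, where $\Delta$ and $\bar\Delta$ vanish to equal order. It follows that $c$ is constant. The lower right entries of $K\xi$ and $\bar\xi^{\,t}K$ both begin with $-e^u\lambda^{-2}$, so that $c=1$. This proves (3.1), and that $\Delta$ is real.

Finally, if $\lambda$ is real and $\operatorname{Det}K(\lambda)>0$, then $K(\lambda)$ is a definite hermitian form, with respect to which $\xi(\lambda)$ is self-adjoint. Since $\xi(\lambda)$ is trace-free and non-zero, its determinant is negative, and this is (1.3). $\square$

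**3.2 - A polynomial identity.** From now on in Section 3, $\Delta$ is non-singular and admissible. Let $\operatorname{Skl}\subseteq\operatorname{Iso}(\Delta)$ denote the compact set of solutions of (3.1). We write $\Delta=\lambda^gF(t)$, where $F$ is real and monic of degree $g$, with simple roots. By (1.3), $\varepsilon F>0$ over $]t_2,t_1[$, and $\lambda_i=\pm1$ whenever $n_i=1$. We set

$$\kappa_0:=(t-t_1)^{n_1}(t-t_2)^{n_2},\qquad\kappa_1:=(t-t_1)^{1-n_1}(t-t_2)^{1-n_2},$$

$$\varpi:=\lambda^{(g-1-n_1-n_2)/2}(1-\lambda)^{n_1}(1+\lambda)^{n_2}.$$

Then $\varpi^2=\lambda^{g-1}\kappa_0$, and the Laurent polynomials fixed by $\flat$ are exactly the products of $\varpi$ with polynomials in $t$.

Following [13], we diagonalize $K$ by a constant rotation. With

$$O:=\frac1{\sqrt{2\cosh b}}\begin{pmatrix}e^{-b/2}&-e^{b/2}\\ e^{b/2}&e^{-b/2}\end{pmatrix},\qquad k(\lambda):=\frac{(\lambda-\lambda_1)(\lambda-\lambda_2)}{e^b\lambda},\qquad\tilde k(\lambda):=k(1/\lambda),$$

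we have $O^tKO=\operatorname{Diag}(k,\tilde k)$ and $k\tilde k=-\kappa_0\kappa_1$.

**Lemma 3.2**

*The formula*

$$O^t\xi O=\varpi\begin{pmatrix}P&-\kappa_1Q/k\\-\kappa_1\bar Q/\tilde k&-P\end{pmatrix} \tag{3.2}$$

*identifies $\operatorname{Skl}$ with the set of pairs consisting of a real polynomial $P(t)$ of degree $g-d$ and a complex polynomial $Q(t)$ of degree $d$, with equal positive leading coefficients, such that*

$$F=\kappa_0P^2-\kappa_1Q\bar Q . \tag{3.3}$$

*This set is empty or a manifold of dimension $d$.*

**Proof:** Let $\omega'$, $\sigma'$ and $\tau'$ denote the entries of $O^t\xi O$. Together, (3.1) and $\bar\xi^{\,t}=\xi^\flat$ state that $\omega'$ is real, that $\omega'$ and $k\sigma'$ are fixed by $\flat$, and that $\tilde k\tau'=k\bar\sigma'$. Since $k\sigma'$ vanishes at $\lambda_1$ and $\lambda_2$, this is equivalent to (3.2). Note here that $k$ and $\tilde k$ divide $\varpi\kappa_1$.

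The matrix (3.2) has at most a simple pole at $0$ if and only if $\operatorname{Deg}P\leqslant g-d$ and $\operatorname{Deg}Q\leqslant d$. The coefficient of $\lambda^{-1}$ in $(\omega',\sigma',\tau')$ is then $(P_{g-d},e^{-b}Q_d,-e^b\bar Q_d)$. For a potential, this must be $(1,e^{-b},-e^b)\sigma_{-1}/(2\cosh b)$, which is the condition on leading coefficients. Taking determinants yields (3.3), and the first assertion follows.

For the second, we may suppose that $F$ is coprime to $\kappa_0\kappa_1$. Indeed, if $F(t_i)=0$, then $t_i\neq\pm2$, so that $t-t_i$ divides $\kappa_1$ and $P$. We then divide $F$, $P$ and $\kappa_1$ by this factor, multiply $\kappa_0$ by it, and lower $g$ by $1$, leaving $d$ unchanged.

Write $Q=Q_1+iQ_2$ with $Q_1$ and $Q_2$ real. The right-hand side of (3.3) maps a space of dimension $g+1+d$ into the real polynomials of degree at most $g$. It suffices to show that it is a submersion over $F$. Let $\ell$ be a linear form annihilating the image of its derivative. Rescaling $(P,Q)$ shows that $\ell(F)=0$. There is therefore a polynomial $c$ such that $\ell(h)$ is the coefficient of $t^{g-1}$ in the remainder of $ch$ modulo $F$.

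Let $\hat P$ and $\hat Q_j$ be the remainders of $c\kappa_0P$ and $c\kappa_1Q_j$. Varying the non-leading coefficients of $P$ and $Q$ shows that $\operatorname{Deg}\hat P<d$ and $\operatorname{Deg}\hat Q_j<g-d$. The polynomial

$$\kappa_1\hat P^2-\kappa_0(\hat Q_1^2+\hat Q_2^2)$$

thus has degree less than $g$. By (3.3), it is divisible by $F$, and so it vanishes. Since $\kappa_0$ and $\kappa_1$ have opposite signs over $]t_2,t_1[$, it follows that $\hat P=\hat Q_1=\hat Q_2=0$. As the roots of $F$ are simple, $P$, $Q_1$ and $Q_2$ have no common root. Hence $F$ divides $c$, and $\ell=0$. $\square$

For $\xi\in\operatorname{Skl}$, (3.1) reads $K\xi=\xi^\flat K$, so that $K$ restricts to a meromorphic homomorphism from $E[\xi]$ to $\iota^*E[\xi]$. We call its zero divisor $S(\xi)$ the *Sklyanin divisor*. We denote $\mathbf p_i:=(\lambda_i,\varpi(\lambda_i)P(t_i))$.

**Lemma 3.3**

*The divisor $S(\xi)$ is the sum of one pair of points for each $i\in\{1,2\}$. If $\lambda_i\neq\pm1$, this pair consists of $\mathbf p_i$ and the hyperelliptic conjugate of $\iota\mathbf p_i$. Otherwise it consists of the two points over $\lambda_i$. Furthermore, $v_i\in\mathfrak t_-$, and*

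$$(1-\iota_*)\mathcal A(\xi)=2\chi_1v_1+2\chi_2v_2+C_\Sigma, \tag{3.4}$$

*where $C_\Sigma$ depends only on $\Sigma$, and $\chi_i$ is the sign of $\lambda_i\varpi(\lambda_i)P(t_i)$, either sign being allowed when this vanishes.*

**Proof:** The homomorphism has double poles at $0$ and $\infty$, and the two bundles have equal degree, so that it has $4$ zeroes. If $\lambda_i=\pm1$, then $K(\lambda_i)=0$. Otherwise, by (3.2), the kernels of $K(\lambda_i)$ and $K(1/\lambda_i)$ are eigenlines of $\xi$ with eigenvalues $\varpi(\lambda_i)P(t_i)$ and $-\varpi(1/\lambda_i)P(t_i)$. This accounts for all $4$ zeroes.

Since $E[\xi]\cong\mathcal O(-D-(\infty))$, it follows that

$$D+(\infty)-\iota D-(0)\sim S(\xi)-2(0)-2(\infty)\sim\sum_{\lambda_i\neq\pm1}(\mathbf p_i-\iota\mathbf p_i).$$

When $\lambda_i\neq\pm1$, we have $n_i=0$, so that $\iota$ preserves the sign of $\lambda\nu$ over the interval from $1/\lambda_i$ to $\lambda_i$. The lift of this interval with $\lambda\nu=\chi_i\sqrt{\lambda\Delta}$ therefore joins $\iota\mathbf p_i$ to $\mathbf p_i$, and is reversed by $\iota$. Integration along it is $2\chi_iv_i$. Since $v_i$ is real over real polynomials, it lies in $\mathfrak t_-$, and (3.4) follows by Abel's theorem. $\square$

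We now find the solutions of (3.3) for which $Q$ is real. These correspond to the elements of $\operatorname{Skl}$ with real coefficients. Let $\mathcal P$ denote the set of pairs $(A,B)$ for which $\Delta$ is admissible. In the coordinates $(a-b,a+b)$ it is a product of intervals containing $0$, and so it is connected.

**Lemma 3.4**

*The set $\operatorname{Skl}$ has exactly $2^N$ elements with real coefficients. They are the values of continuous maps $\xi_W:\mathcal P\to\operatorname{Iso}(\Delta)$, indexed by the half-sets, such that $\mathcal A(\xi_W(0,0))=\mathcal A(W)$, and such that (3.4) holds for $\xi_W(A,B)$ with $\chi_i=\chi_i(W)$.*

**Proof:** Let $\rho:=(t_1-t_2)/4$ and $t_*:=(t_1+t_2)/2$, and substitute

$$t=t_*+\rho(w^2+w^{-2}),\qquad\sqrt{t-t_1}=\sqrt\rho\,(w-w^{-1}),\qquad\sqrt{t-t_2}=\sqrt\rho\,(w+w^{-1}).$$

For real $P$ and $Q$, let $\Gamma(w):=\sqrt{\kappa_0}P+\sqrt{\kappa_1}Q$, so that $\varepsilon\Gamma(1/w)=\sqrt{\kappa_0}P-\sqrt{\kappa_1}Q$. Splitting into even and odd parts under $w\mapsto1/w$, we see that every real Laurent polynomial with the parity of $g+1$ arises from a unique pair $(P,Q)$. The conditions on degrees and leading coefficients become

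$$\Gamma(w)=Cw^{1-g}\prod_{j=1}^g(w^2-w_j),\qquad C>0,$$

and (3.3) becomes

$$F=\varepsilon\Gamma(w)\Gamma(1/w)=\varepsilon C^2\prod_{j=1}^g\Big(-\frac{w_j}\rho\Big)\big(t-t_*-\rho(w_j+w_j^{-1})\big).$$

A solution is thus a conjugation-invariant choice, for each root $r_j$ of $F$, of a solution $w_j$ of $r_j=t_*+\rho(w_j+w_j^{-1})$. Real roots lie outside $]t_2,t_1[$, and so give real $w_j$. The product $\varepsilon\prod(-w_j)$ has the sign of $\varepsilon F(t_*)$, which is positive, so that each choice determines a unique $C>0$. There are two choices for each conjugate pair of roots and for each real root other than $t_1$ and $t_2$, making $2^N$ in all.

Given $W$, we define $\xi_W(A,B)$ by choosing $|w_j|\geqslant1$ if the element of $W$ over $r_j$ lies in the unit disk, and $|w_j|\leqslant1$ otherwise. This is continuous over $\mathcal P$. When $A=B=0$, we may take $w=\lambda^{-1/2}$, and (3.2) gives $\omega=0$ and $\sigma=\lambda^{(g-1)/2}\Gamma(w)$. The divisor of $\xi_W(0,0)$ is therefore $W$.

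It remains to determine the signs, which only matter when $n_i=0$. If $n_1=0$, then $\lambda_1\varpi(\lambda_1)>0$, and $P(t_1)$ has the sign of $\Gamma(1)=C\prod(1-w_j)$. If $n_2=0$, then $\lambda_2\varpi(\lambda_2)$ has sign $i^{g+1-n_1}$, and

$$(2i\sqrt\rho)^{n_1}P(t_2)=\Gamma(i)=Ci^{g+1}\prod(1+w_j).$$

Thus $\chi_1$ and $\chi_2$ are the signs of $\prod(1-w_j)$ and $\prod(1+w_j)$. When non-zero, these are $\chi_1(W)$ and $\chi_2(W)$. $\square$

**3.3 - Proofs of Theorems 1.1 and 1.2.**

**Proof of Theorem 1.1:** The first assertion of (1) is Lemma 3.1. If $|A|\neq|B|$, then $\operatorname{Det}K(\pm1)=16(A\mp B)^2>0$, so that $\Delta(1)>0>\Delta(-1)$. Since $\lambda^{-g}\Delta$ has constant sign over $\mathbb S^1$, $g$ is odd.

We now prove (2). By Lemmas 3.2 and 3.4, $\operatorname{Skl}$ is a non-empty compact manifold of dimension $d$. By Lemmas 2.2 and 3.3, $(1-\varrho_*)\mathcal A$ and $(1-\iota_*)\mathcal A$ are constant over each of its components. Each component thus injects into a coset of $G$ and, by invariance of domain, fills this coset. Since $V_x\in\mathfrak t_+$, it follows by (2.4) that (3.1) is preserved by translation in $x$. By Section 3.1, $\operatorname{Skl}$ is therefore the real Durham locus.

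Let $\xi$ maximize $\sigma_{-1}$ over some component. By Lemma 2.2, $\ell(\omega)=0$ for all $\ell\in\mathfrak t_+$, so that $\omega=\omega^\flat=\bar\omega$. However, by (3.2),

$$\omega=-\tanh(b)\,\varpi P+\frac{\varpi\kappa_1}{2\cosh b}\Big(\frac Qk+\frac{\bar Q}{\tilde k}\Big).$$

Since $k\neq\tilde k$, $Q$ is real. Every component therefore contains some $\xi_W(A,B)$.

The involution $\xi\mapsto\bar\xi$ of $\operatorname{Skl}$ is induced by $(\lambda,\nu)\mapsto(\bar\lambda,\bar\nu)$, which acts on $\mathfrak t_+$ as $-1$. As it has a fixed point in each component, it has exactly $2^d$ in each. By Lemma 3.4, there are thus $2^{N-d}$ components.

Finally, consider the continuous map $(A,B)\mapsto\mathcal A(\xi_W(A,B))-Z_W(A,B)$ over $\mathcal P$. It vanishes at $(0,0)$. Its values are fixed by $\varrho_*$, by Lemma 2.2, and by $\iota_*$, by (3.4) and Lemma 3.4. Since $\mathcal P$ is connected, they lie in $G$, which completes the proof. $\square$

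**Proof of Theorem 1.2:** By Theorem 1.1, admissibility is necessary. By (2.4), the two boundary conditions then state that $\mathcal A(\xi)\in Z_{W_0}(A_0,B_0)+G$ and $\mathcal A(\xi)+LV_y\in Z_{W_1}(A_1,B_1)+G$ for some $W_0$ and $W_1$. Given the first, the second is (1.5). The last assertion follows from (2.4), since $u$ and $\mathcal A(\xi)$ determine one another. $\square$

## 4 - Existence.

**4.1 - The frequency map.** From now on, $g=2m+1$ with $m\geqslant1$. Let $\mathcal M$ be the set of polynomials $\Delta=\lambda^gF(t)$ with

$$F=(t-r_0)\prod_{j=1}^m(t-r_j)(t-\bar r_j),$$

where $r_0<-2$ and $r_1,\dots,r_m$ are distinct points of the upper half-plane. This is a connected real analytic manifold of dimension $g$. Its elements are non-singular spectral polynomials with $\varepsilon=1$ and $d=m$. They are admissible for $(A,B)$ exactly when $r_0\leqslant-2\cosh(a+b)$.

Let $\mathbf p_*:=(1,\sqrt{\Delta(1)})$, and write $\lambda=e^{i\theta}$ near this point. Define

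$$I:=\int^{\mathbf p_*}\Omega_x,\qquad J:=\Omega_y(\partial_\theta)(\mathbf p_*),$$

where the integral starts from a branch point over $r_0$. We work over the universal cover of $\mathcal M$, where $\Lambda$ and $\mathfrak t_\pm$ are constant. The path of integration is the one used in the next proof, transported continuously. The *frequency map* is

$$\mathcal F:=\big(4\pi V_x/I,\ V_y/J\big)\in\mathfrak t_+\times\mathfrak t_- .$$

**Lemma 4.1**

*The functions $I$ and $J$ are real. Over an open dense set, they are non-zero and $\mathcal F$ is a local diffeomorphism.*

**Proof:** All the objects involved are real analytic, so that it suffices to prove this over some open set. Let $-2=s_0<s_1<\dots<s_m<2$, and consider

$$F=(t+2+\delta_0)\prod_{j=1}^m\big((t-s_j)^2+\delta_j\big).$$

For small positive $\delta_j$, the parameters $(s_1,\dots,s_m,\delta_0,\dots,\delta_m)$ are coordinates of $\mathcal M$.

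*Step 1: the periods extend analytically across $\delta=0$.* Fix small disjoint disks $D_j$ about the $s_j$. Let $\rho_0:=\sqrt{(t+2)(t+2+\delta_0)}$ and $\rho_j:=\sqrt{(t-s_j)^2+\delta_j}$ be the branches outside these disks which are asymptotic to $t$. Consider

$$dp:=\frac{h_p(t)\,dt}{2\sqrt{t+2+\delta_0}\ \rho_1\cdots\rho_m},\qquad dq:=\frac{-h_q(t)\,dt}{2\sqrt{2-t}\ \rho_0\rho_1\cdots\rho_m},$$

where $h_p$ and $h_q$ are monic of degrees $m$ and $m+1$. We require the integral around $\partial D_j$ of $dp$ to vanish for $j\geqslant1$, and that of $dq$ to vanish for $j\geqslant0$. At $\delta=0$, these linear conditions read $h_p(s_j)=0$ and $h_q(s_j)=0$. They thus determine real polynomials $h_p$ and $h_q$, analytic in $(s,\delta)$ for all small $\delta$.

The primitives vanishing at $-2-\delta_0$ and $2$ respectively have the form

$$p=\sqrt{t+2+\delta_0}\ \hat p,\qquad q=\sqrt{2-t}\ \hat q .$$

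Here $\hat p$ is holomorphic outside $D_1,\dots,D_m$, and $\hat q$ outside $D_0,\dots,D_m$. Both equal $1$ at infinity, and are identically $1$ when $\delta=0$.

Over the double cover of $D_j$ defined by $\rho_j$, the form $dq$ is exact and odd. Consequently,

$$q=q_j+\rho_j\cdot(\text{a holomorphic function over }D_j),\qquad q_j=\frac1{2\pi i}\oint_{\partial D_j}\frac{q\,dt}{\rho_j}, \tag{4.1}$$

where both terms depend analytically on the parameters. The same holds for $p$ when $j\geqslant1$, and defines $p_j$. We set $p_0:=0$.

The numbers $p_j$ and $q_j$ are real, by conjugation symmetry. For positive $\delta$ they are, together with $0$, the values of $p$ and $q$ at the finite branch points of $\sqrt F$ and $\sqrt{(4-t^2)F}$ respectively. All periods of $dp$ and $dq$ are therefore real. Comparing principal parts, these forms pull back to $\pm\Omega_x$ and $\pm\Omega_y$. For the corresponding path, $I=\pm p(2)$ and $J=\pm\hat q(2)$, which are real and non-zero.

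Let $\tilde p$ and $\tilde p_j$ denote the quotients of $p$ and $p_j$ by $p(2)$, and let $\tilde q$ and $\tilde q_j$ denote the quotients of $q$ and $q_j$ by $2\hat q(2)$. By Lemma 2.1, $\tilde p_j$ and $\tilde q_j$ are fixed linear functions of $\mathcal F$. Set $N_j:=\tilde p_j^2+\tilde q_j^2$. At $\delta=0$ we have $\tilde q_j=\sqrt{2-s_j}/2$ and $N_j=1$, for all $s$. It thus suffices to show that the matrix $(\partial_lN_j)_{0\leqslant j,l\leqslant m}$ is invertible, where $\partial_l:=\partial/\partial\delta_l|_{\delta=0}$.

*Step 2: the derivative.* Let $l\geqslant1$. By (4.1), the only pole of $\partial_lq$ in the disks is at $s_l$, with principal part $q'(s_l)/(2(t-s_l))$, and likewise for $p$. Hence

$$\partial_l\hat p=\frac1{4(s_l+2)(t-s_l)},\qquad\partial_l\hat q=\frac1{4(s_l-2)(t-s_l)} .$$

Since $\partial_0\rho_0=1/2$ has no pole, $\partial_0\hat p=\partial_0\hat q=0$. It follows that

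$$\partial_l(\tilde p^2+\tilde q^2)=(2-t)c_l,\qquad c_0:=\frac1{16},\qquad c_l:=\frac1{2(4-s_l^2)(2-s_l)}\quad(l\geqslant1). \tag{4.2}$$

By (4.1), $\partial_lN_j=(2-s_j)c_l$ whenever $j\neq l$.

Suppose next that $j=l\geqslant1$. Let $U(t):=\frac12(\sqrt{2+t},\sqrt{2-t})$ be the value of $(\tilde p,\tilde q)$ at $\delta=0$, and write $\partial_l(\tilde p,\tilde q)=U'(s_l)/(2(t-s_l))+Y(t)$, with $Y$ regular at $s_l$. Evaluating at $s_l$, (4.1) and (4.2) give respectively

$$\partial_lN_l=2U\cdot Y-\tfrac12U\cdot U'',\qquad(2-s_l)c_l=2U\cdot Y+|U'|^2 .$$

Since $|U|=1$, we have $-U\cdot U''=|U'|^2=1/(4(4-s_l^2))=\frac12(2-s_l)c_l$. Hence $\partial_lN_l=\frac34(2-s_l)c_l$.

Finally, (4.1) gives $\partial_0\tilde q_0=-\tilde q'(-2)/2=1/16$, so that $\partial_0N_0=1/8=\frac12(2-s_0)c_0$.

After dividing rows by $2-s_j$ and columns by $c_l$, we thus obtain the matrix with all entries equal to $1$, minus $\operatorname{Diag}(\frac12,\frac14,\dots,\frac14)$. Its determinant is

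$$\big(-\tfrac12\big)\big(-\tfrac14\big)^m(1-2-4m)\neq0 ,$$

as desired. $\square$

**Lemma 4.2**

*Every non-empty open subset of $\mathcal M$ contains a compact, contractible set $\mathcal K$, over which $IJ\neq0$, with the following property. Given $C>0$, let $R$ be sufficiently large, and let $T:\mathcal K\to\mathbb R$ and $\gamma:\mathcal K\to\mathfrak t_-$ be continuous functions with $\big||T|-2R\big|\leqslant C$ and $\|\gamma\|\leqslant C$. Then, for infinitely many $\Delta\in\mathcal K$,*

$$4\pi V_x/I\in\Lambda\otimes\mathbb Q\qquad\text{and}\qquad TV_y/J-\gamma\in\Lambda . \tag{4.3}$$

**Proof:** By Lemma 4.1, we may choose $\mathcal K$ so that a branch of $\mathcal F$ identifies it with a product $\mathcal B_+\times\mathcal B_-$ of closed balls in $\mathfrak t_+$ and $\mathfrak t_-$. Let $\beta_0$ be the centre of $\mathcal B_-$. Choose $n\in\Lambda\cap\mathfrak t_-$ within bounded distance of $\operatorname{Sign}(T)2R\beta_0$. Then $(n+\gamma)/T=\beta_0+O(1/R)$ uniformly over $\mathcal K$. For large $R$, and for each rational point of $\mathcal B_+$, this function therefore maps the corresponding copy of $\mathcal B_-$ to itself. By Brouwer's theorem, it has a fixed point, which satisfies (4.3). $\square$

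**Proof of Theorem 1.3:** We apply Lemma 4.2 to an open subset of $\mathcal M$ whose elements are admissible for both pairs. Let $W$ be the set of roots in the unit disk, let $T:=\operatorname{Sign}(J)2R$, and let

$$\gamma:=\sum_{i=1}^2\chi_i(W)\big(v_i(A_1,B_1)-v_i(A_0,B_0)\big). \tag{4.4}$$

With $L:=T/J$ and $W_0=W_1=W$, (4.3) implies both (1.5) and periodicity. $\square$

**4.2 - Closing conditions.** We identify $\mathbb R^3$ with the space of trace-free hermitian matrices, with $\langle X,Y\rangle:=\frac12\operatorname{Tr}(XY)$ and orthonormal basis

$$e_1:=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad e_2:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad e_3:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

In this section, primes denote $\partial_\theta$ at $\lambda=1$. Let $\Delta\in\mathcal M$ and $\xi\in\operatorname{Iso}(\Delta)$. Following Sym and Bobenko (see [3]), we set, at $\lambda=1$,

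$$f:=4i\Phi^{-1}\Phi',\qquad E_j:=\Phi^{-1}e_j\Phi,\qquad\Xi:=\xi(1)/\sqrt{\Delta(1)} .$$

Then $\Xi$ is a constant unit vector, and differentiation yields

$$f_x=e^uE_1,\qquad f_y=e^uE_2,\qquad\partial_xE_2=u_yE_1,\qquad dE_3=\cosh(u)E_1dx+\sinh(u)E_2dy .$$

Thus $f$ is a conformal immersion of mean curvature $1/2$, parametrized by lines of curvature.

Suppose that $u$ satisfies (1.2) with constants $(A_0,B_0)$ along $y=0$ and $(A_1,B_1)$ along $y=L$, where $A_j\neq B_j$. We allow $L$ to have either sign. Denote

$$Y_j:=\frac{e_2-2B_je_3}{A_j-B_j},\qquad\mathbf c_j:=f-\Phi^{-1}Y_j\Phi . \tag{4.5}$$

By the above formulae, $\mathbf c_j$ is constant along the $j$'th line. Along this line, $f$ therefore meets the sphere of centre $\mathbf c_j$ and radius $|Y_j|$ at a constant angle. Let $S_0$ and $S_1$ be the Sklyanin divisors of $\xi$ and $\xi(0,L)$ for their respective constants. Let $\eta$ be the differential of the third kind with residue divisor $S_1-S_0$ and imaginary periods.

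**Lemma 4.3**

*(1) The centres satisfy $\mathbf c_1-\mathbf c_0=(LJ-T)\,\Xi$, where $T:=\operatorname{Re}\big(-2i\eta(\partial_\theta)(\mathbf p_*)\big)$.*

*(2) If $XV_x\in\Lambda$ and $XI\in4\pi\mathbb Z$, then $f$ has period $X$ in $x$.*

*(3) The distance from $f$ to the line $\mathbf c_0+\mathbb R\Xi$ is bounded by a constant which is independent of $\xi$, $L$, $A_j$ and $B_j$, and locally uniform in $\Delta$.*

**Proof:** Observe that $K_j(e^{i\theta})=4(A_j-B_j)\big(\operatorname{Id}+\frac{i\theta}2Y_j\big)+O(\theta^2)$. Consider Sklyanin's monodromy

$$M(\lambda):=K_0(\lambda)^{-1}\,\Phi(0,L;1/\lambda)^{-1}\,K_1(\lambda)\,\Phi(0,L;\lambda).$$

It preserves $E[\xi]$, over which it acts by a meromorphic function $\mu$ on $\Sigma^*$ with divisor $S_1-S_0$. By Lemma 2.1, and since $\iota^*\Omega_y=-\Omega_y$, the differential $d\log\mu-L\Omega_y/2i$ is regular at $0$ and $\infty$. Its periods are imaginary, and so it equals $\eta$.

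Now, $M(1)$ is scalar, and

$$2iM^{-1}M'=Y_0+\big(f-\Phi^{-1}Y_1\Phi\big)(0,L)=\mathbf c_1-\mathbf c_0 .$$

Differentiating $[M,\xi]=0$ shows that this commutes with $\Xi$. It is therefore a real multiple of $\Xi$, the factor being its eigenvalue $2i\mu'/\mu$ at $\mathbf p_*$. This proves (1).

If $XV_x\in\Lambda$, then $\Phi(X,0)$ preserves $E[\xi]$. By the same argument, its eigenvalue $\mu$ satisfies $d\log\mu=X\Omega_x/4i$. Since $\operatorname{Det}\Phi=1$, $\mu=\pm1$ at the branch points, so that $\mu(\mathbf p_*)=\pm e^{XI/4i}=\pm1$. The unitary matrix $\Phi(X,0;1)$ is thus $\pm\operatorname{Id}$, and the $E_j$ and $df$ are periodic. By (4.5), $f$ is periodic along $y=0$, and (2) follows.

Finally, let $\hat\xi:=\lambda^{-m}\xi$. Differentiating $K_0\hat\xi(\lambda)=\hat\xi(1/\lambda)K_0$ gives $[Y_0,\xi(1)]=4i\hat\xi'$. Differentiating $\hat\xi(x,y)=\Phi\hat\xi\Phi^{-1}$, and using $\mathbf c_0=-Y_0$, we then obtain

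$$[f-\mathbf c_0,\xi(1)]=4i\,\Phi^{-1}\hat\xi(x,y)'\,\Phi .$$

The right-hand side is bounded by (2.2), and (3) follows. $\square$

**4.3 - Proof of Theorem 1.4.** By [15], after rescaling, the conformal factor of a free boundary annulus of non-zero constant mean curvature is a finite-type solution of (1.1) which satisfies (1.2) with $B=0$ and $A\neq0$. Assertion (1) thus follows from Theorem 1.1.

To prove (2), we construct annuli of mean curvature $1/2$ in a ball of radius $R:=2H$, and then rescale. Choose $b$ with $\tanh b=\cos\vartheta$, and set

$$B:=\tfrac12\sinh b,\qquad A:=B-\frac{\cosh b}R,\qquad(A_0,B_0):=(A,B),\qquad(A_1,B_1):=(-A,-B).$$

Then $|Y_j|=R$, $\langle Y_j,e_3\rangle=R\cos\vartheta$, and $b-a=2/R+O(R^{-2})$.

*Step 1: choice of curves.* Fix $r_0<-2\cosh(2b)$ and distinct points $s_1,\dots,s_m\in]-2,2[$. Let

$$\Pi:=\prod_{j=1}^m(\lambda^2-s_j\lambda+1),\qquad\Delta_\infty:=(\lambda^2-r_0\lambda+1)\Pi^2 .$$

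This polynomial lies in the closure of $\mathcal M$. By (2.2), every element of $\operatorname{Iso}(\Delta_\infty)$ vanishes at the roots of $\Pi$, and is thus the product of $\Pi$ with a potential of degree $1$. Hence

$$\sigma(1)=\Pi(1)\big(\sigma_{-1}+1/\sigma_{-1}\big)\geqslant2\Pi(1)>0 .$$

By properness, $\operatorname{Re}\sigma(1)\geqslant\Pi(1)$ over $\operatorname{Iso}(\Delta)$ for all $\Delta\in\mathcal M$ near $\Delta_\infty$. Choose $\mathcal K$ as in Lemma 4.2 within a small such neighbourhood. For large $R$, its elements are admissible for both pairs. Since $\langle E_2,\Xi\rangle=\operatorname{Re}\sigma(x,y;1)/\sqrt{\Delta(1)}$, there exists $c>0$ such that, for all $\Delta\in\mathcal K$,

$$\langle E_2,\Xi\rangle\geqslant c\quad\text{over }\mathbb R^2 . \tag{4.6}$$

*Step 2: closing.* Let $W$ be the set of roots in the unit disk, and let $\gamma$ be as in (4.4). It is bounded independently of $R$. By Lemma 3.3, the Sklyanin divisor is constant over each torus $Z_W(A_j,B_j)+G$. These two divisors define $\eta$, and hence $T$, as continuous functions of $\Delta\in\mathcal K$.

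Since $\Delta$ has no positive roots, $\chi_1(W)=1$. The only poles of $\eta$ near $\mathbf p_*$ are therefore at $\theta=\pm i(b-a)$, with residues $\pm1$. The regular part of $\eta$ near $\mathbf p_*$ is uniformly bounded, since the regular part of the Green's function depends smoothly on the curve and the poles. Thus, uniformly over $\mathcal K$,

$$T=\frac4{b-a}+O(1)=2R+O(1).$$

For every sufficiently large $R$, Lemma 4.2 now provides infinitely many $\Delta$ satisfying (4.3). Set $L:=T/J$, and let $X$ be a suitable integer multiple of $4\pi/|I|$. By Theorem 1.2, every point of the $m$-dimensional torus $Z_W(A,B)+G$ satisfies both boundary conditions. By Lemma 4.3, its immersion $f$ has period $X$, and the two centres coincide. We take this common centre as the origin. Both lines then lie on the sphere of radius $R$, which $f$ meets at angle $\vartheta$.

*Step 3: the annulus lies in the ball.* Let $h:=\langle f,\Xi\rangle$. By Lemma 4.3, $|f-h\Xi|\leqslant C$, with $C$ independent of $R$, so that

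$$\big|\langle f,E_2\rangle-h\langle E_2,\Xi\rangle\big|\leqslant C . \tag{4.7}$$

By (4.5), $\langle f,E_2\rangle$ equals $-R/\cosh b$ along $y=0$ and $R/\cosh b$ along $y=L$. For large $R$, $h$ is thus negative along the first line and positive along the second. By (4.6), $h$ increases with $y$, and so $L>0$.

Suppose that $|f|\geqslant R$ at some point with $0<y<L$. Then $|f|$ has an interior maximum, of value at least $R$, along the vertical segment through this point. There $\langle f,E_2\rangle=0$, so that $|h|\leqslant C/c$ by (4.6) and (4.7). Hence $|f|^2\leqslant C^2(1+c^{-2})$, which is absurd for large $R$. This proves (2).

*Step 4: proof of (3).* A congruence between two annuli of the same torus induces a conformal or anticonformal automorphism of $(\mathbb R/X\mathbb Z)\times[0,L]$ which sends one conformal factor to the other. Up to translation in $x$, there are four such automorphisms. Since the conformal factor determines the potential, each congruence class consists of at most four orbits of the $x$-flow. These are circles, as $V_x\neq0$ and $XV_x\in\Lambda$.

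Finally, let $m\geqslant2$, and suppose that all horizontal lines are spherical. Since $V_x\neq0$, the function $u(\cdot,y)$ is non-constant for all $y$ in some interval. There, by Joachimsthal's theorem, $u$ satisfies (1.2) with analytic coefficients $A(y)$ and $B(y)$. By Theorem 1.1, after reducing the interval,

$$\mathcal A(\xi)+yV_y\in Z_{W'}(A(y),B(y))+G$$

for a fixed half-set $W'$, and $\lambda_2(y)$ either is constant or avoids the roots of $\Delta$. Differentiating in $y$, we find that $V_y$ annihilates every $\flat$-invariant element of $\mathcal H$ which vanishes at $\lambda_1$ and $\lambda_2$. However, $\lambda^mt^{m-2}(t-t_1)(t-t_2)$ is such an element, and $V_y$ takes the value $1$ on it. This contradiction completes the proof. $\square$

## A - Bibliography.

[1] Bikbaev R. F., Its A. R., Algebrogeometric solutions of the nonlinear boundary problem on a segment for the sine-Gordon equation, *Math. Notes*, **52**, no. 4, (1992), 1005–1011

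[2] Bobenko A. I., Eigenfunctions of the Dirichlet and Neumann problems for the elliptic sinh-Gordon equation on a rectangle, *J. Soviet Math.*, **57**, no. 3, (1991), 3078–3083

[3] Bobenko A. I., All constant mean curvature tori in $\mathbb R^3$, $\mathbb S^3$, $\mathbb H^3$ in terms of theta-functions, *Math. Ann.*, **290**, no. 2, (1991), 209–245

[4] Carberry E., Minimal tori in $\mathbb S^3$, *Pacific J. Math.*, **233**, no. 1, (2007), 41–69

[5] Carberry E., Schmidt M. U., The closure of spectral data for constant mean curvature tori in $\mathbb S^3$, arXiv:1202.4517

[6] Cerezo A., Fernández I., Mira P., Annular solutions to the partitioning problem in a ball, arXiv:2212.07986

[7] Corrigan E., Dorey P. E., Rietdijk R. H., Sasaki R., Affine Toda field theory on a half line, *Phys. Lett. B*, **333**, (1994)

[8] Ercolani N. M., Knörrer H., Trubowitz E., Hyperelliptic curves that generate constant mean curvature tori in $\mathbb R^3$, in *Integrable Systems (Luminy, 1991)*, Progress in Mathematics, **115**, Birkhäuser, (1993), 81–114

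[9] Fernández I., Hauswirth L., Mira P., Free boundary minimal annuli immersed in the unit ball, arXiv:2208.14998

[10] Hauswirth L., Kilian M., Schmidt M. U., Finite type minimal annuli in $\mathbb S^2\times\mathbb R$, *Illinois J. Math.*, **57**, no. 3, (2013), 697–741

[11] Jaggy C., On the classification of constant mean curvature tori in $\mathbb R^3$, *Comment. Math. Helv.*, **69**, no. 4, (1994), 640–658

[12] Kapouleas N., McGrath P., Free boundary minimal annuli immersed in the unit 3-ball, arXiv:2212.09680

[13] Kilian M., On constant mean curvature surfaces satisfying integrable boundary conditions, arXiv:2412.05068

[14] Kilian M., Schmidt M. U., On the moduli of constant mean curvature cylinders of finite type in the 3-sphere, arXiv:0712.0108

[15] Kilian M., Smith G., On the elliptic sinh-Gordon equation with integrable boundary conditions, *Nonlinearity*, **34**, no. 8, (2021), 5119–5135

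[16] Mumford D., *Tata Lectures on Theta II*, Progress in Mathematics, **43**, Birkhäuser, (1984)

[17] Pinkall U., Sterling I., On the classification of constant mean curvature tori, *Ann. of Math.*, **130**, no. 2, (1989), 407–451

[18] Sklyanin E. K., Boundary conditions for integrable equations, *Funct. Anal. Appl.*, **21**, (1987), 164–166

[19] Smith G. A., On the elliptic sinh-Gordon equation with integrable boundary conditions II - Baker–Akhiezer theory, arXiv:2412.07896

[20] Szegő G., *Orthogonal Polynomials*, Colloquium Publications, **23**, AMS, (1939)
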